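\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ec}{\mathsf{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}

\title{Many-body spin glasses of arbitrary geometry\\ on the Nishimori line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Gaussian spin glasses on the Nishimori line with arbitrary finite spin spaces and many-body interactions carried by an arbitrary hypergraph of bounded weighted degree. We prove that the replica symmetric formula gives the quenched pressure, and every positive real moment of the partition function, as soon as the total interaction shared by two spins is small. No species structure, symmetry or convexity is assumed, and the error bound is explicit. For product interactions in a positive field the condition is also necessary. For the quenched pressure of Ising models of bounded order the degree bound can be dropped.
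\end{abstract}

\textbf{keywords}: Nishimori line, replica symmetry, hypergraphs, fractional moments

\section{Introduction}
This paper asks which spin glasses on the Nishimori line are solved by the replica symmetric formula. Alberici, Camilli, Contucci and Mingione \cite{ACCM} proved the formula for the quenched pressure of Ising spins divided into a fixed number of species, with two-body couplings and a positive semi-definite interaction matrix. The case of one species had been treated in \cite{KM,BM}, among other works.

The sign condition has since been removed, for layered models in \cite{DBM} and for general matrices in \cite{Reeves,BR}. Chen, Mourrat and Xia \cite{CMX} solved finite-rank models of any order. See also Rossetti and Reeves \cite{RR}, and the short proof in \cite[Appendix B]{CCM}. Inhomogeneous two-body profiles are studied in \cite{GKKZ}. In all these works the covariance of the Hamiltonian is a function of finitely many overlaps, or is approximated by one. This excludes, for instance, sparse hypergraphs of slowly growing degree and lattice gauge models in high dimension. For the Sherrington--Kirkpatrick model, Hachem \cite{Hachem} treats sparse two-body profiles at high temperature.

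Our main results are Theorems \ref{main} and \ref{converse} in Section \ref{sec4}. Let $\mu_A$ be the strength of the interaction among the spins of a set $A$. Theorem \ref{main} proves the replica symmetric formula when the degrees $\sum_{A\ni i}\mu_A$ are bounded and the codegrees $\sum_{A\ni i,j}\mu_A$ are small. The hypergraph, the priors and the form of each interaction are arbitrary, and first-order transitions are allowed. The theorem gives $\frac1n\log\E\mathcal Z^n$ for every real $n\ge0$, the quenched pressure being the case $n=0$. For one species with convex covariance, positive moments were computed by Talagrand \cite{Tal}. Theorem \ref{converse} is a converse: for product interactions in a positive field, the formula holds \emph{only} under our codegree condition.

The main tool is a comparison inequality between two arbitrary Gaussian models, Corollary \ref{comparison}. It comes from an interpolation whose remainder is a relative entropy, and so has a sign whatever the interaction. It strengthens the known convexity of the pressure \cite{PP,CMX,CCM}, and it replaces concentration of the overlap. Several ingredients are borrowed. Coupling replicas along an interpolation goes back to Guerra and Toninelli \cite{GT}. Tangent inequalities are used in \cite{CMX,CCM}, and secants of the covariance in \cite{CCM}. Decoupling by conditioning on a few spins is the pinning, or correlation rounding, method \cite{Mon,RT,BH,CKPZ,JKR}. For mean-field criteria of a similar kind without disorder, see \cite{BaMu,JKR}.

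Section \ref{sec2} introduces the model and a local entropy estimate. Section \ref{sec3} contains the interpolation and its sum rule, from which the solution is derived in Section \ref{sec4}. Section \ref{sec5} gives the inferential interpretation and says what remains open. The decoupling lemma is proved in Appendix \ref{appA}. Appendix \ref{appB} removes the degree bound for Ising spins.

\section{Definitions and basic properties}\label{sec2}
Let $\Lambda=\{1,\dots,N\}$, with $N\ge2$. The spin $x_i$ takes values in a finite set $\Omega_i$ and has a prior $P_i$ of full support. For $A\subset\Lambda$ we write $\Omega_A$, $P_A$ for the products over $A$ and $x_A$ for the restriction of $x$. We put $\Omega=\Omega_\Lambda$ and $P=P_\Lambda$. A \emph{covariance} on a finite set is a symmetric positive semi-definite matrix indexed by that set.

Given a covariance $\xi$ on $\Omega$, let $G_\xi$ be a centered Gaussian process with covariance $\xi$, and let $x^*\sim P$ be independent of it. The Hamiltonian on the Nishimori line and its partition function are
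\begin{equation}\label{ham}
-H(x):=G_\xi(x)+\xi(x,x^*)-\tfrac12\xi(x,x),\qquad \mathcal Z:=\sum_{x}P(x)e^{-H(x)}.
\end{equation}
We study the pressures
\[
F_n(\xi):=\frac1n\log\E\mathcal Z^n\quad(n>0),\qquad F_0(\xi):=\E\log\mathcal Z .
\]
They are continuous and non-decreasing in $n\ge0$. Throughout the paper $a:=1+n$.

\begin{definition}[The model]\label{model}
For each non-empty $A\subset\Lambda$ let $\xi_A$ be a covariance on $\Omega_A$ with $|\xi_A|\le\mu_A$, and set
\[
\xi(x,x'):=\sum_A\xi_A(x_A,x'_A).
\]
We denote by $D>0$ a bound on the degrees: $\sum_{A\ni i}\mu_A\le D$ for all $i$. For an integer $p\ge2$ and $i\neq j$ we define
\[
S_{ij}:=\sum_{A\ni i,j,\ |A|\le p}\mu_A,\qquad
\varepsilon_p:=\frac1N\sum_i\max_{j\ne i}S_{ij},\qquad
\tau_p:=\frac1N\sum_{|A|>p}\mu_A .
\]
\end{definition}
Always $\tau_p\le D/p$. We say that the model has \emph{order} $p$ if $\tau_p=0$.

We speak of \emph{product interactions} when $\Omega_i\subset[-1,1]$ and $\xi_A=\mu_A\,x^A(x')^A$, where $x^A:=\prod_{i\in A}x_i$. The \emph{Ising model} has product interactions and uniform priors on $\{-1,1\}$. In that case the gauge transformation $\sigma_i=x_ix_i^*$ shows that $\log\mathcal Z+N\log2+\frac12\sum_A\mu_A$ has the law of
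\[
\log\sum_{\sigma\in\{-1,1\}^N}\exp\sum_AJ_A\sigma^A,\qquad J_A\sim\mathcal N(\mu_A,\mu_A)\ \text{independent}.
\]
Up to a spin-independent term, the model of \cite{ACCM} is the Ising model of order $2$ with $\mu_{\{i\}}=h_r$ and $\mu_{\{i,j\}}=\mu_{rs}/N$ for $i,j$ in the species $r,s$.

We write $\rho(f)$ for the integral of $f$ against $\rho$, $\cH(\cdot|\cdot)$ for relative entropy, and $I(\cdot\,;\cdot)$ for mutual information.

\subsection{Change of measure and local entropy bounds}
Consider the centered model
\[
W(x):=G_\xi(x)-\tfrac12\xi(x,x),\qquad Z_\xi:=\sum_xP(x)e^{W(x)},\qquad \pi(x):=\frac{P(x)e^{W(x)}}{Z_\xi},
\]
and denote its expectation by $\Ec$. Tilting by $e^{W(x^*)}$ shifts $W$ by $\xi(\cdot,x^*)$. Hence $\E f(-H)=\Ec[Z_\xi f(W)]$, which is the form of the Nishimori identity that we use. In particular $e^{nF_n(\xi)}=\Ec Z_\xi^a$. We define
\[
\E_n^\xi[\,\cdot\,]:=\frac{\Ec[Z_\xi^a\,\cdot\,]}{\Ec Z_\xi^a},\qquad \nu_n^\xi:=\E_n^\xi[\pi\otimes\pi].
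\]
The next lemma bounds the entropy cost of conditioning on a set of spins, independently of the size of the spin spaces.

\begin{lemma}\label{local}
In the model of Definition \ref{model}, sample $W$ according to $\E_n^\xi$ and then $x\sim\pi$. Fix $T\subset\Lambda$. Let $\rho$ be the product of $P_T$ and of the conditional law of $x_{\Lambda\setminus T}$ given $(W,x_T)$, and let $\rho_i$ be its marginals. With $L:=3aD$,
\[
\E\cH(\rho|\pi)\le L|T|,\qquad \E\cH(\rho_i|P_i)\le L,\qquad I(x_i;x_{\Lambda\setminus i}\,|\,W)\le L .
\]
\end{lemma}
\begin{proof}
Let $\tilde x$ be obtained from $x$ by resampling the spins in $T$ from $P_T$. The function $\delta(u):=\xi(x,u)-\xi(\tilde x,u)$ is bounded by $2D|T|$. Gaussian integration by parts against the weight $e^{W(x)}Z_\xi^n$ gives
\[
\E[G_\xi(x)-G_\xi(\tilde x)]=\E[\delta(x)+n\pi(\delta)]\le2aD|T|.
\]
Since $|\xi(x,x)-\xi(\tilde x,\tilde x)|\le D|T|$, we obtain
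\begin{equation}\label{resample}
\E[W(x)-W(\tilde x)]\le L|T|.
\end{equation}
Given $(W,x_T)$, the configuration $\tilde x$ has law $\rho$. If $\pi_T$ is the marginal of $\pi$ on $T$, then
\[
\log\frac{\rho(\tilde x)}{\pi(\tilde x)}=W(x)-W(\tilde x)-\log\frac{\pi_T(x_T)}{P_T(x_T)} .
\]
The last logarithm has non-negative mean, and the first bound follows.

Let $\gamma_i$ be the law of $x_i$ given $(W,x_{\Lambda\setminus i})$. Jensen's inequality and \eqref{resample} for the set $\{i\}$ give
\[
\E\cH(\gamma_i|P_i)=\E\Big[W(x)-\log\sum_{u\in\Omega_i}P_i(u)e^{W(u,x_{\Lambda\setminus i})}\Big]\le L.
\]
This implies the third bound, because $I(x_i;x_{\Lambda\setminus i}|W)=\E\cH(\gamma_i|P_i)-\E\cH(\pi_i|P_i)$. It implies the second by convexity, because $\rho_i$ is either $P_i$ or a conditional expectation of $\gamma_i$.
\end{proof}

\section{Coupled-replica interpolation and sum rule}\label{sec3}
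In this section $\xi$ and $\zeta$ are arbitrary covariances on $\Omega$, and $U:=\zeta-\xi$. We fix $n>0$ and an integer $k\ge a$. While the covariance moves from $\xi$ to $\zeta$, we switch off a coupling proportional to $U$ among $k$ replicas.

\begin{definition}[Interpolating model]
Take $G_\xi$ and $G_\zeta$ independent. For $t\in[0,1]$ set $\lambda_t:=n(1-t)/(k-1)$ and
\begin{align*}
W_t(x)&:=\sqrt{1-t}\,G_\xi(x)+\sqrt t\,G_\zeta(x)-\tfrac12(\xi+tU)(x,x),\\
Y_t&:=\int\exp\Big(\sum_{l=1}^kW_t(x^{(l)})+\lambda_t\sum_{l<l'}U(x^{(l)},x^{(l')})\Big)\,dP^{\otimes k},\qquad \varphi(t):=\Ec Y_t^{a/k}.
\end{align*}
Let $\Pi$ be the Gibbs measure on $\Omega^k$ with partition function $Y_t$. It is exchangeable, and we denote its one- and two-replica marginals by $\Pi_1$ and $\Pi_2$.
\end{definition}

\begin{lemma}[Endpoints]\label{ends}
We have $\varphi(1)=\Ec Z_\zeta^a$ and
\[
\varphi(0)\ge\Ec\Big[Z_\xi^a\exp\Big(a\max_\rho\Big\{\frac n2\rho^{\otimes2}(U)-\cH(\rho|\pi)\Big\}\Big)\Big],
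\]
where $\rho$ ranges over the probability measures on $\Omega$.
\end{lemma}
\begin{proof}
Clearly $Y_1=Z_\zeta^k$. For every $\rho$, the Gibbs variational principle with trial measure $\rho^{\otimes k}$ gives
\[
\log\frac{Y_0}{Z_\xi^k}=\log\pi^{\otimes k}\Big(e^{\lambda_0\sum_{l<l'}U(x^{(l)},x^{(l')})}\Big)\ge\frac{kn}2\rho^{\otimes2}(U)-k\cH(\rho|\pi).\qedhere
\]
\end{proof}

\begin{proposition}[Sum rule]\label{sumrule}
With $R_t:=\Pi_2(U)-\Pi_1^{\otimes2}(U)$,
\begin{equation}\label{sr}
\varphi(1)=\varphi(0)+\frac{a(k-a)}2\int_0^1\Ec\big[Y_t^{a/k}R_t\big]\,dt .
\end{equation}
The remainder $R_t$ is non-negative for $t<1$, because
\begin{equation}\label{rem}
\lambda_t\binom k2R_t=\cH(\Pi|\Pi_1^{\otimes k})+\cH(\Pi_1^{\otimes k}|\Pi).
\end{equation}
\end{proposition}
\begin{proof}
Regard $f=Y_t^{a/k}$ as a function of $\lambda_t$ and of the vector $(W_t(x))_{x\in\Omega}$, and write $\partial_x$ for the derivative in $W_t(x)$. Then
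\begin{align*}
\partial_xf&=af\,\Pi_1(x),\qquad\qquad \partial_\lambda f=\frac{a(k-1)}2f\,\Pi_2(U),\\
\partial_x\partial_{x'}f&=af\big[\mathbf 1_{x=x'}\Pi_1(x)+(k-1)\Pi_2(x,x')-(k-a)\Pi_1(x)\Pi_1(x')\big].
\end{align*}
These functions grow at most exponentially, so Gaussian integration by parts applies for $0<t<1$:
\begin{align*}
\varphi'(t)&=\Ec\Big[\frac12\sum_{x,x'}U(x,x')\partial_x\partial_{x'}f-\frac12\sum_xU(x,x)\partial_xf-\frac n{k-1}\partial_\lambda f\Big]\\
&=\frac a2\,\Ec\Big[f\Big((k-1-n)\Pi_2(U)-(k-a)\Pi_1^{\otimes2}(U)\Big)\Big].
\end{align*}
Since $k-1-n=k-a$, this is \eqref{sr}.

The right side of \eqref{rem} is the integral of $\log(\Pi/\Pi_1^{\otimes k})$ against $\Pi-\Pi_1^{\otimes k}$. This logarithm equals $\lambda_t\sum_{l<l'}U(x^{(l)},x^{(l')})$ plus functions of a single replica. The latter integrate to zero, since the two measures have the same marginals.
\end{proof}

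\begin{corollary}[Comparison]\label{comparison}
For all covariances $\xi,\zeta$ and all $n>0$,
\begin{equation}\label{cmp}
\E_n^\xi\exp\Big(a\max_\rho\Big\{\frac n2\rho^{\otimes2}(\zeta-\xi)-\cH(\rho|\pi)\Big\}\Big)\le e^{n(F_n(\zeta)-F_n(\xi))}.
\end{equation}
In particular, for all $n\ge0$,
\begin{equation}\label{tangent}
F_n(\zeta)\ge F_n(\xi)+\frac a2\,\nu_n^\xi(\zeta-\xi).
\end{equation}
\end{corollary}
\begin{proof}
The sum rule gives $\varphi(0)\le\varphi(1)$, and \eqref{cmp} follows from Lemma \ref{ends}. For \eqref{tangent}, take $\rho=\pi$ and use Jensen's inequality. The case $n=0$ follows by continuity.
\end{proof}

\begin{remark}
For $\xi=0$, $k=2$ and $n\le1$, the inequality $\varphi(0)\le\varphi(1)$ is Nelson's hypercontractive estimate \cite{Nelson} from $L^{1+n}$ to $L^2$, applied to $Z_\zeta$. The advantage of \eqref{cmp} over \eqref{tangent} is that it controls an exponential moment. We may therefore choose $\zeta$ after looking at the system, paying only for the information used.
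\end{remark}

\section{Solution of the model}\label{sec4}
We return to Definition \ref{model}. Let $\cK$ be the compact convex set of families $(\zeta_i)_{i\in\Lambda}$, where $\zeta_i$ is a covariance on $\Omega_i$ with $|\zeta_i|\le D$. Such a family defines the one-body covariance $\zeta(x,x')=\sum_i\zeta_i(x_i,x_i')$. Its pressure is $F_n(\zeta)=\sum_i\psi_{n,i}(\zeta_i)$, where $\psi_{n,i}$ is the pressure of a single spin with prior $P_i$.

The order parameter ranges over the set $\cQ$ of products $q=\bigotimes_iq_i$, where $q_i$ is a probability on $\Omega_i\times\Omega_i$ that is symmetric and positive semi-definite as a matrix. Note that $\nu_n^\zeta\in\cQ$ for $\zeta\in\cK$. The replica symmetric pressure is
\begin{equation}\label{RS}
\cP_n:=\max_{q\in\cQ}\min_{\zeta\in\cK}\Phi_n(q,\zeta),\qquad
\Phi_n(q,\zeta):=\sum_i\psi_{n,i}(\zeta_i)+\frac a2\,q(\xi-\zeta).
\end{equation}
Each of the two bounds on the pressure needs one more lemma.

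\begin{lemma}[Secant]\label{secant}
For every $q\in\cQ$ there is $\zeta\in\cK$ with $\Phi_n(q,\zeta)=\Phi_n(\nu_n^\zeta,\zeta)$. Moreover
\begin{equation}\label{RSmax}
\cP_n=\max_{\zeta\in\cK}\Phi_n(\nu_n^\zeta,\zeta).
\end{equation}
\end{lemma}
\begin{proof}
Given $\zeta\in\cK$, write $\nu_n^\zeta=\bigotimes_j\nu_j$. Define $\hat\zeta_i$ by integrating $\sum_{A\ni i}\xi_A$ in $(x_j,x_j')$ against $q_j$ for $j<i$ and against $\nu_j$ for $j>i$. Then $|\hat\zeta_i|\le D$. Also $\hat\zeta_i$ is positive semi-definite. Indeed, its quadratic form at $v$ is the trace of the product of the positive semi-definite matrices $\sum_{A\ni i}\xi_A$ and $\bigotimes_{j<i}q_j\otimes vv^{\mathsf T}\otimes\bigotimes_{j>i}\nu_j$.

Replacing $\nu_i$ by $q_i$ one site at a time gives $(q-\nu_n^\zeta)(\xi)=(q-\nu_n^\zeta)(\hat\zeta)$. By Brouwer's theorem the continuous map $\zeta\mapsto\hat\zeta$ has a fixed point in $\cK$. There $q(\xi-\zeta)=\nu_n^\zeta(\xi-\zeta)$. This proves the first claim and the inequality $\le$ in \eqref{RSmax}. The reverse inequality holds because $\zeta$ minimizes $\Phi_n(\nu_n^\zeta,\cdot)$, by \eqref{tangent}.
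\end{proof}

\begin{lemma}[Decoupling]\label{decoupling}
Let $(w_i)_{i\in\Lambda}$ be random variables with finitely many values, and let $\cF$ be a $\sigma$-field with $I(w_i;w_{\Lambda\setminus i}|\cF)\le\ell$ for all $i$. For $T\subset\Lambda$ put
\[
d(T):=\sum_A\mu_A\,\E\Big\|\mathrm{Law}(w_A|w_T,\cF)-\bigotimes_{i\in A}\mathrm{Law}(w_i|w_T,\cF)\Big\|_1 .
\]
Let $0<\kappa\le\frac12$. Draw $u$ uniformly from $[\kappa,2\kappa]$, and let $T$ contain each site independently with probability $u$. Then $\E_T|T|=\frac32\kappa N$ and
\[
\E_T\,d(T)\le N\sqrt{2D\ell\,\varepsilon_p\,\kappa^{1-p}}+2N\tau_p .
\]
\end{lemma}
The proof is in Appendix \ref{appA}. We can now prove the main result.

\begin{theorem}[Replica symmetric formula]\label{main}
For every model as in Definition \ref{model}, every real $n\ge0$ and every $p\ge2$,
\begin{equation}\label{mainbound}
0\le\frac{F_n(\xi)-\cP_n}N\le100\,(1+n)^{3/2}D(1+D)\,\varepsilon_p^{1/(2p)}+6(1+n)\,\tau_p .
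\end{equation}
\end{theorem}

\begin{proof}
We treat the two inequalities separately.

\paragraph{Lower bound.} Exchanging the two covariances in \eqref{tangent} gives $F_n(\xi)\ge\Phi_n(\nu_n^\zeta,\zeta)$ for every $\zeta\in\cK$. By \eqref{RSmax}, $F_n(\xi)\ge\cP_n$.

\paragraph{Upper bound for $n$ away from zero.} Taking $\zeta=0$ in \eqref{tangent} and in \eqref{RSmax} shows that $F_n(\xi)\le aDN/2$ and $\cP_n\ge0$. This settles the case $\varepsilon_p>2^{-p}$ for all $n\geq0$. Otherwise fix $\kappa\in(0,\frac12]$ with $\kappa^p\ge\varepsilon_p$, and put $\eta:=\sqrt\kappa$. It suffices to prove \eqref{mainbound} with $\eta$ in place of $\varepsilon_p^{1/(2p)}$. We first assume $n\ge\eta$.

We condition twice, first to remove thermal correlations and then to remove those due to the disorder. Fix $T,T'\subset\Lambda$. Let $W$, $x$, $\rho$ be as in Lemma \ref{local}, so that $\rho$ is a function of $\omega:=(W,x_T)$. Given $\omega$, draw pairs $w_i\sim\rho_i\otimes\rho_i$, independently for $i\in\Lambda$. We regard $w$ as a pair of configurations. Let $d(T)$ be the quantity of Lemma \ref{decoupling} for $x$ and $\cF=\sigma(W)$. Replacing each of the two copies of $\rho$ by the product of its marginals gives
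\begin{equation}\label{step1}
\E\rho^{\otimes2}(\xi)\le\E\xi(w)+2d(T).
\end{equation}
By Lemma \ref{local} and data processing, for all $B\subset\Lambda$ and $i\in\Lambda$,
\begin{equation}\label{info}
I(w_B;\omega)\le2\sum_{j\in B}\E\cH(\rho_j|P_j)\le2L|B|,\qquad I(w_i;w_{\Lambda\setminus i})\le I(w_i;\omega)\le2L .
\end{equation}

Now set $\theta:=w_{T'}$ and
\[
q^{(\theta)}:=\bigotimes_i\E[\rho_i\otimes\rho_i\,|\,\theta]\in\cQ .
\]
For $i\notin T'$ the $i$-th factor is the law of $w_i$ given $\theta$. Let $d'(T')$ be the quantity of Lemma \ref{decoupling} for $w$ and the trivial $\sigma$-field. The sets $A$ that meet $T'$ have total weight at most $D|T'|$, so
\begin{equation}\label{step2}
\E\xi(w)\le\E q^{(\theta)}(\xi)+d'(T')+2D|T'|.
\end{equation}
Let $\zeta^{(\theta)}\in\cK$ minimize $\Phi_n(q^{(\theta)},\cdot)$, so that $\Phi_n(q^{(\theta)},\zeta^{(\theta)})\le\cP_n$. Since $\zeta^{(\theta)}$ is a one-body covariance determined by $\theta$,
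\begin{equation}\label{step3}
\E\rho^{\otimes2}(\zeta^{(\theta)})=\E q^{(\theta)}(\zeta^{(\theta)}).
\end{equation}

For each possible value $\vartheta$ of $\theta$ define
\[
X(\omega,\vartheta):=\frac{an}2\rho^{\otimes2}(\zeta^{(\vartheta)}-\xi)-a\cH(\rho|\pi)+n\big(F_n(\xi)-F_n(\zeta^{(\vartheta)})\big).
\]
By \eqref{cmp}, $\E e^{X(\omega,\vartheta)}\le1$ for every fixed $\vartheta$. The Gibbs variational principle, applied to the joint law of $(\omega,\theta)$ and the product of its marginals, then gives
\[
\E X(\omega,\theta)\le I(\theta;\omega)\le2L|T'|.
\]
Divide by $n$ and insert \eqref{step1}, \eqref{step2}, \eqref{step3} and the first bound of Lemma \ref{local}. The result is
\[
F_n(\xi)\le\cP_n+\frac a2\big(2d(T)+d'(T')+2D|T'|\big)+\frac Ln\big(a|T|+2|T'|\big).
\]
We average over $T'$ and then over $T$ by Lemma \ref{decoupling}. By \eqref{info} and Lemma \ref{local} we may take $\ell=2L$ and $\ell=L$, respectively. As $L=3aD$ and $\varepsilon_p\kappa^{1-p}\le\eta^2$,
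\begin{align}
\frac{F_n(\xi)-\cP_n}N&\le\frac a2\Big((2\sqrt6+\sqrt{12})\sqrt a\,D\eta+6\tau_p+3D\eta^2\Big)+\frac{9a(a+2)D\eta^2}{2n}\notag\\
&\le34\,a^{3/2}D\eta+3a\tau_p .\label{largen}
\end{align}
In the last step we used $a+2\le3a$ and $a\eta/n\le2$.

\paragraph{Upper bound for $0\le n<\eta$.} Consider \eqref{ham} for a single spin, with a covariance bounded by $D$. Given $x^*$, the variable $\log\mathcal Z$ is a $\sqrt D$-Lipschitz function of a standard Gaussian vector. By Jensen's inequality its conditional mean lies in $[-3D/2,D]$. Gaussian concentration and Hoeffding's lemma give
\[
\psi_{\eta,i}-\psi_{n,i}\le\psi_{\eta,i}-\psi_{0,i}\le\eta\Big(\frac D2+\frac{25}{32}D^2\Big).
\]
Moreover $q(\xi-\zeta)\le q(\xi)\le DN$ on $\cQ\times\cK$. Hence $\cP_\eta\le\cP_n+N\eta D(1+D)$. We use \eqref{largen} at $n=\eta$, where $a\le2$, to conclude that
\[
F_n(\xi)\le F_\eta(\xi)\le\cP_n+N\big(\eta D(1+D)+97D\eta+6\tau_p\big).\qedhere
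\]
\end{proof}

\begin{remark}[Product interactions]\label{scalar}
For product interactions the order parameter is one number per site. The secant in Lemma \ref{secant} has the form $\hat\zeta_i=y_ix_ix_i'$ with $y_i\in[\mu_{\{i\}},D]$, so the maximum in \eqref{RSmax} is attained at a covariance of this form. Write $\psi_{n,i}(y)$ for the corresponding one-spin pressure. The proof of the lemma, repeated with numbers $m_i\in[0,1]$ in place of $q_i(x_ix_i')$, identifies this maximum as
\begin{equation}\label{RSscalar}
\cP_n=\max_{m\in[0,1]^N}\Big\{\frac a2\sum_A\mu_Am^A-\sum_i\chi_{n,i}(m_i)\Big\},\qquad
\chi_{n,i}(s):=\sup_{y\ge0}\Big\{\frac a2ys-\psi_{n,i}(y)\Big\}.
\end{equation}
\end{remark}

\begin{remark}[Species]
The function maximized in \eqref{RSscalar} is upper semicontinuous and supermodular. It therefore has a largest maximizer, which is invariant under all symmetries of the model. With $K$ species the problem is thus $K$-dimensional. For the model of \cite{ACCM} we have $\varepsilon_2=O(1/N)$. In the notation of that paper, and dropping the indices of $\chi$ and $\psi$, we get
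\[
\lim_{N\to\infty}\frac{F_0}N=\max_{\mathbf m\in[0,1]^K}\Big\{\frac{(\mathbf m,\Delta\mathbf m)}4+\frac{(\hat\alpha\mathbf h,\mathbf m)}2-\sum_r\alpha_r\chi(m_r)\Big\}.
\]
If $\Delta\ge0$, then $(\mathbf m,\Delta\mathbf m)=\max_{\mathbf x\ge0}\{2(\mathbf x,\Delta\mathbf m)-(\mathbf x,\Delta\mathbf x)\}$. Maximizing first over $\mathbf m$ gives $\sup_{\mathbf x\ge0}\{\sum_r\alpha_r\psi((\hat\alpha^{-1}\Delta\mathbf x+\mathbf h)_r)-(\mathbf x,\Delta\mathbf x)/4\}$. This is the main theorem of \cite{ACCM} in our normalization.
\end{remark}

\begin{remark}[Regular hypergraphs]
Suppose that the priors coincide and that $\sum_{A\ni i,\,|A|=l}\mu_A=l\beta_l$ for all $i$ and $l$. Since $m^A\le|A|^{-1}\sum_{i\in A}m_i^{|A|}$, formula \eqref{RSscalar} becomes
\[
\frac{\cP_n}N=\max_{s\in[0,1]}\Big\{\frac a2\sum_l\beta_ls^l-\chi_n(s)\Big\}.
\]
So all regular hypergraphs of vanishing codegree have the pressure of the fully connected model. An example is the random-plaquette $\mathbb Z_2$ gauge model on a large $d$-dimensional torus. Its spins sit on the edges, and each plaquette has weight $\mu_A=2\beta_4/(d-1)$. Here $\varepsilon_4=O(1/d)$, so the pressure per spin tends to that of the $4$-spin model as $d\to\infty$, for every $\beta_4$ and $n$.
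\end{remark}

We now show that the codegree condition cannot be weakened.

\begin{theorem}[Converse]\label{converse}
Consider product interactions with a common prior $P_0$ that is not a point mass, and with fields $\mu_{\{i\}}\ge h>0$. For every $p\ge2$ there is $c=c(P_0,h,D,p)>0$ such that
\begin{equation}\label{conv}
\frac{F_0(\xi)-\cP_0}N\ge c\,\varepsilon_p^3 .
\end{equation}
Consequently, for a sequence of such models with $P_0$, $h$, $D$ fixed, and with no bound on the order, the following are equivalent:
\begin{enumerate}
\item[(i)] $\varepsilon_p\to0$ for every $p$;
\item[(ii)] $(F_n(\xi)-\cP_n)/N\to0$ for every $n\ge0$;
\item[(iii)] $(F_0(\xi)-\cP_0)/N\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{main} and $\tau_p\le D/p$ show that (i) implies (ii), which contains (iii). It remains to prove \eqref{conv}. By Remark \ref{scalar}, the maximum in \eqref{RSmax} is attained at $\zeta_i=y_ix_ix'_i$ with $y_i\in[h,D]$. Let $m_i:=\nu_0^\zeta(x_ix_i')$. We improve this trial covariance by coupling pairs of sites while keeping every $m_i$ fixed.

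Consider two spins with product interactions of strengths $v=(v_1,v_2,v_{12})$. Let $\phi(v)$ be their quenched pressure and $\langle\cdot\rangle$ their Gibbs average. For non-empty $B\subset\{1,2\}$ let $r_B(v):=\E[\langle x^B\rangle^2]$. We use the standard derivative formulas on the Nishimori line \cite{MNC,PP}:
\[
\frac{\partial\phi}{\partial v_B}=\frac{r_B}2,\qquad
\frac{\partial r_B}{\partial v_{B'}}=M_{BB'}:=\E\Big[\big(\langle x^Bx^{B'}\rangle-\langle x^B\rangle\langle x^{B'}\rangle\big)^2\Big].
\]
The functions $1,x_1,x_2,x_1x_2$ are linearly independent. So the Gibbs covariance matrix of the last three is positive definite, and by the Schur product theorem so is $M$. On the compact set $[h/2,2D]^2\times[0,1]$ the eigenvalues of $M$ lie in some interval $[c_0,C_0]$ with $c_0>0$. Also $m_i\ge b:=r_1(h,0,0)>0$ for all $i$.

Start from $v(0)=(y_i,y_j,0)$ and solve $\dot v_{12}=1$, $(M\dot v)_1=(M\dot v)_2=0$. The velocity is bounded on the compact set, so a solution stays in that set for $0\le s\le s_0$, with $s_0=s_0(P_0,h,D)>0$. Along it $r_1=m_i$ and $r_2=m_j$. The derivative $\dot r_{12}$ is a Schur complement of $M$, so it lies in $[c_0,C_0]$. The function $E(s):=\phi-\frac12v\cdot r$ satisfies $\dot E=-\frac12s\,\dot r_{12}$. Therefore
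\begin{equation}\label{pair}
r_{12}(s)\ge m_im_j+c_0s,\qquad E(s)\ge E(0)-C_0s^2/4 .
\end{equation}

Let $\cM$ be a family of disjoint pairs of sites. On each $e\in\cM$ replace the two one-body terms of $\zeta$ by the two-spin covariance with strengths $v(s_e)$, and call the result $\zeta'$. The measure $\nu_0^{\zeta'}$ factorizes over the pairs and the remaining sites. Thus
\[
\nu_0^{\zeta'}\big(x^A(x')^A\big)\ge m^A+c_0\sum_{e\in\cM,\ e\subset A}s_e\,m^{A\setminus e}.
\]
By \eqref{tangent} and \eqref{pair},
\[
F_0(\xi)\ge F_0(\zeta')+\frac12\nu_0^{\zeta'}(\xi-\zeta')\ge\cP_0+\sum_{e\in\cM}\Big(\frac{c_0b^p}2S_es_e-\frac{C_0}4s_e^2\Big).
\]
Choose $s_e=c_1S_e$ with $c_1:=\min(s_0/D,\,c_0b^p/C_0)$. The last sum is then at least $\frac14c_0c_1b^p\sum_{e\in\cM}S_e^2$.

Finally, build $\cM$ greedily in decreasing order of $S_e$. Every pair $e'$ meets some $e\in\cM$ with $S_e\ge S_{e'}$, and $\sum_jS_{ij}\le pD$ for all $i$. Hence
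\[
2pD\sum_{e\in\cM}S_e^2\ge\sum_{e'}S_{e'}^3\ge\frac12\sum_i\max_{j\neq i}S_{ij}^3\ge\frac N2\varepsilon_p^3.\qedhere
\]
\end{proof}

\begin{remark}
Small individual couplings are not enough. Split $N$ Ising spins into pairs and give weight $\beta/N$ to each union of two pairs. Then $\varepsilon_4\to\beta/2$, so the formula fails in every positive field. The same example shows why Theorem \ref{converse} needs a field. Without one, this is a Sherrington--Kirkpatrick model in the products of paired spins, and $0\le\cP_0\le F_0=o(N)$ for small $\beta$.
\end{remark}

\section{Perspectives and conclusions}\label{sec5}
Write $\xi_A(x_A,x_A')=f_A(x_A)\cdot f_A(x_A')$ with vector-valued $f_A$. Then \eqref{ham} defines the posterior law of a signal $x^*\sim P$ given the observations $f_A(x_A^*)+z_A$, with independent standard Gaussian noises $z_A$. The mutual information equals $\frac12\E\xi(x^*,x^*)-F_0(\xi)$, and $F_n(\xi)$ is the R\'enyi divergence of order $1+n$ between the observations and pure noise. Theorem \ref{main} computes both for every design of bounded degree and small codegree, with constants that do not depend on the alphabets.

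Three questions remain open. We do not treat $n<0$. The converse is proved for product interactions only. Finally, the exponents in \eqref{mainbound} and \eqref{conv} do not match, and we do not claim that either is optimal.

The last question is linked to coding theory. Take a $p$-uniform hypergraph in which every site lies in $t\geq2$ edges and two edges share at most one site. Let $R$ be the rate of the binary code with these parity checks, and give each edge the weight $\mu_A=2pt^{-1}\log t$, which is then also the value of $\varepsilon_p$. In the notation of Appendix \ref{appB}, $\cI\le(1-R)N\log2$. On the other hand, \eqref{chi} with $y=2\log t$ gives $\cJ\ge N(\log2-1/t)$. So the error per spin in the Ising formula is at least $R\log2-1/t$, and any bound on it bounds the rate of these locally correctable codes. The bounds of this type known to us, beginning with \cite{KT}, also have exponents of order $1/p$.

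\appendix
\numberwithin{equation}{section}
\section{Appendix: Proof of the Decoupling Lemma}\label{appA}
\begin{proof}[Proof of Lemma \ref{decoupling}]
The value of $\E_T|T|$ is clear, and the sets with $|A|>p$ contribute at most $2N\tau_p$. For the other sets we split off one variable at a time. By the triangle and Pinsker inequalities, the expected distance in the definition of $d(T)$ is at most
\[
\sum_{i\in A}\sqrt{2I_{i,A}(T)},\qquad I_{i,A}(T):=I(w_i;w_{A\setminus i}\,|\,w_T,\cF).
\]
Fix $i$ and put $g(T):=I(w_i;w_{T\setminus i}|\cF)$. This is a non-decreasing set function with values in $[0,\ell]$. Let $\nabla_jg(T):=g(T\cup j)-g(T\setminus j)\ge0$. If $A\setminus i=\{j_1,\dots,j_s\}$, with $s\le p-1$, then
\[
I_{i,A}(T)\le g(T\cup A)-g(T)\le\sum_{l=1}^s\nabla_{j_l}g\big(T\cup\{j_1,\dots,j_{l-1}\}\big).
\]
The first step is the chain rule when $i\notin T$, and its left side vanishes when $i\in T$.

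Let $\E_u$ be the expectation over $T$ at fixed $u$. The set $T\cup B$ has the law of $T$ conditioned on $B\subset T$. So $\E_uf(T\cup B)\le\kappa^{-|B|}\E_uf(T)$ for every $f\ge0$. We use this with $|B|\le p-2$, and then Russo's formula:
\[
\sum_{A\ni i,\ |A|\le p}\mu_A\,\E_uI_{i,A}(T)\le\kappa^{2-p}\sum_{j\ne i}S_{ij}\,\E_u\nabla_jg(T)\le\kappa^{2-p}\Big(\max_{j\ne i}S_{ij}\Big)\frac d{du}\E_ug(T).
\]
The average of the derivative over $u\in[\kappa,2\kappa]$ is at most $\ell/\kappa$. Summing over $i$ gives
\[
\sum_i\sum_{A\ni i,\ |A|\le p}\mu_A\,\E_TI_{i,A}(T)\le N\ell\,\varepsilon_p\,\kappa^{1-p}.
\]
The lemma follows from the Cauchy--Schwarz inequality, because $\sum_i\sum_{A\ni i}\mu_A\le ND$.
\end{proof}

\section{Appendix: the Ising case}\label{appB}
For the quenched pressure of Ising spins, no assumption on the degrees is needed.

\begin{theorem}\label{ising}
Every Ising model of order $p$, with arbitrary $\mu_A\ge0$, satisfies
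\[
0\le\frac{F_0(\xi)-\cP_0}N\le205\,p^2\,\varepsilon_p^{1/(18p)} .
\]
\end{theorem}
\begin{proof}
Here $\psi(y)=\E\log\cosh(z\sqrt y+y)-y/2$ with $z\sim\mathcal N(0,1)$, and $\chi(s)=\sup_{y\ge0}\{ys/2-\psi(y)\}$. The function $y/2-\psi(y)$ increases to $\log2$, and its derivative is $\frac12e^{-y/2}\,\E[1/\cosh(z\sqrt y)]\le\frac12e^{-y/2}$. Hence $\chi$ is continuous on $[0,1]$, with $0\le\chi\le\chi(1)=\log2$ and
\begin{equation}\label{chi}
\chi(1)-\chi(s)\le e^{-y/2}+\frac y2(1-s)\qquad\text{for all }y\ge0 .
\end{equation}
Let $\cI(\mu):=\frac12\sum_A\mu_A-F_0(\xi)$ be the mutual information. By \eqref{RSscalar},
\[
\cJ(\mu):=\frac12\sum_A\mu_A-\cP_0=\min_{m\in[0,1]^N}\Big\{\frac12\sum_A\mu_A(1-m^A)+\sum_i\chi(m_i)\Big\}.
\]
We know that $0\le\cI\le\cJ\le N\log2$, and we must bound $\cJ-\cI$. We may assume $\varepsilon_p<1$. Fix $t\in(0,1)$.

\paragraph{Reducing the total weight.} Let $\mu'$ attain
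\[
V:=\max_{0\le\mu'\le\mu}\Big\{\cJ(\mu')-\frac{t^3}2\sum_A\mu'_A\Big\}.
\]
As $V\ge0$, we have $\sum_A\mu'_A\le2Nt^{-3}$. Write $\cJ(\mu')$ as a minimum over probability measures on $[0,1]^N$. The expression is then affine in each argument, so the minimax theorem provides a random vector $m$ with
\[
V=\frac12\sum_A\mu_A\big(1-\E m^A-t^3\big)_++\sum_i\E\chi(m_i).
\]
Put $\tilde m_i=1$ if $\E(1-m_i)\le t^2$, and $\tilde m_i=m_i$ otherwise. By \eqref{chi} with $y=2/t$, we have $\E\chi(\tilde m_i)\le\E\chi(m_i)+2t$. Moreover
\[
\big(1-\E m^A-t^3\big)_+\ge(1-t)\big(1-\E\tilde m^A\big).
\]
Indeed, either all sites of $A$ were set to $1$ and the right side vanishes, or $1-\E m^A>t^2$. It follows that
\[
\cJ(\mu')\ge V\ge(1-t)\cJ(\mu)-2tN\ge\cJ(\mu)-3tN .
\]

\paragraph{Removing large degrees.} Let $B$ be the set of sites whose $\mu'$-degree exceeds $pt^{-4}$. Then $|B|\le2tN$. For non-empty $C\subset\Lambda$ define $\mu''_C:=\sum_{A:\,A\setminus B=C}\mu'_A$. This model has degrees at most $pt^{-4}$, and its codegrees are at most those of $\mu$.

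Setting $m_i=1$ on $B$ shows that $\cJ(\mu')\le\cJ(\mu'')+2tN$. The quantity $\cI(\mu'')$ is the mutual information of the model $\mu'$ conditionally on $x_B^*$. So the chain rule and data processing give $\cI(\mu'')\le\cI(\mu')\le\cI(\mu)$. Applying Theorem \ref{main} to $\mu''$, we obtain
\[
\cJ(\mu)-\cI(\mu)\le5tN+\cJ(\mu'')-\cI(\mu'')\le N\big(5t+200\,p^2t^{-8}\varepsilon_p^{1/(2p)}\big).
\]
Take $t=\varepsilon_p^{1/(18p)}$, or let $t\to0$ if $\varepsilon_p=0$.
\end{proof}

\end{document}
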